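\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tw}{\widetilde\omega}

\title[Consensus times for the asynchronous DeGroot dynamics]
{Consensus Times for the Asynchronous DeGroot Dynamics:\\ Random Clocks and Arbitrary Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the asynchronous DeGroot dynamics, the $n$ nodes of a network update one at a time, each adopting a weighted average of its neighbors' opinions. We determine the worst-case consensus time under independent Poisson clocks for every strongly connected network. Up to universal constants it is $\tmix+\log n$, where $\tmix$ is the mixing time of the associated continuous-time Markov chain. No reversibility, laziness or degree bound is assumed. For Eulerian digraphs with $m$ edges, this improves the bound $O(nm^2\log m)$ to the optimal $O(nm)$.

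On reversible networks, we show that fast convergence requires no randomness. Every update schedule reaches consensus within $O(\gamma^{-1}\log(1/\pi_{\min}))$ rounds, where $\gamma$ is the spectral gap and a round may contain any number of repeated updates. If the nodes give positive weight to their own opinions, the same holds under adversarial bounded delays, up to a factor that depends only on the delay and the self-weight. This factor is sharp.
\end{abstract}

\maketitle

\section{Introduction}
In DeGroot's model of social learning \cite{DeGroot}, all agents simultaneously and repeatedly average the opinions of their neighbors. The time they need to agree is the mixing time of a Markov chain. Once the agents update at different moments, the evolution is a product of noncommuting matrices that preserves no weighted average of the opinions, and it is no longer clear what governs the time to agreement.

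Elboim, Peres and Peretz \cite{EPP} studied this question when the updates are triggered by independent Poisson clocks. For arbitrary initial opinions they proved spectral bounds. These locate the consensus time up to a logarithmic factor on undirected graphs, but can be far from the truth on directed graphs. They also depend on the update times being random.

We address both points. With Poisson clocks, we find the order of the consensus time on every network. On reversible networks, we prove a spectral bound that holds for every order of updates, even if the agents use outdated information.

\subsection{Model and results}
Throughout, $V$ is a set of $n\ge2$ vertices and $P$ is an irreducible stochastic matrix on $V$, with stationary distribution $\pi$ and $\pi_{\min}=\min_v\pi(v)$. An \emph{update at $v$} changes the opinion profile $f:V\to\mathbb R$ only at $v$, by the rule
\begin{equation}\label{eq:rule}
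f(v)\ \longleftarrow\ \sum_{w\in V}P_{vw}f(w).
\end{equation}
We write $\osc(f)=\max f-\min f$. The letters $c,C$ denote positive universal constants, which may change from line to line.

First suppose that each vertex updates at the rings of its own rate one Poisson clock, the clocks being independent. Let $f_t$ be the profile at time $t$, and let $\tau_\eps=\min\{t:\osc(f_t)\le\eps\}$. Put $L=P-I$, $H_t=e^{tL}$ and
\[
\tmix=\min\Big\{t\ge0:\ \max_x\|H_t(x,\cdot)-\pi\|_{\TV}\le \tfrac14\Big\}.
\]

\begin{thm}\label{thm:poisson}
For every irreducible $P$ and every $0<\eps\le 1/2$,
\[
c\,(\tmix+\log n)\ \le\ \sup_{f_0\in[0,1]^V}\EE[\tau_\eps]\ \le\ C\,(\tmix+\log n)\log(1/\eps).
\]
Moreover, the convergence is simultaneous for all initial opinions: for all $t\ge0$,
\begin{equation}\label{eq:uniform}
\EE\Big[\sup_{f_0\in[0,1]^V}\osc(f_t)\Big]\le 2\exp\Big(-\frac{c\,t}{\tmix+\log n}\Big).
\end{equation}
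\end{thm}

Thus, at any fixed accuracy, asynchrony costs only a constant factor and the time $\log n$ needed for all the clocks to ring. We do not claim that the dependence on $\eps$ is optimal.

For reversible $P$, let $\gamma=1-\lambda_2(P)$ be the spectral gap. The bounds of \cite[Theorem 2.1 and Claim 6.1]{EPP} place the consensus time on an undirected graph between $c\gamma^{-1}$ and $C\gamma^{-1}\log n$, and Theorem~\ref{thm:poisson} closes this gap on every graph. On directed graphs the gain can be polynomial.

\begin{cor}\label{cor:euler}
For simple random walk on a connected Eulerian digraph with $n$ vertices and $m$ edges, any $f_0\in[0,1]^V$ and $\eps\le1/2$, we have $\EE[\tau_\eps]\le Cnm\log(1/\eps)$. If the digraph is regular, then $\EE[\tau_\eps]\le Cn^2\log(1/\eps)$.
\end{cor}

Indeed, by \cite[Theorem 1.1]{BPS} the lazy walk $(I+P)/2$ mixes in $O(nm)$ steps, and in $O(n^2)$ steps in the regular case, while $H_t$ is a Poisson$(2t)$ mixture of its powers. The earlier bound was $Cnm^2\log(em/\eps^2)$ \cite[Corollary 2.6]{EPP}. The order $nm$ is attained by the directed cycle and by the barbell graph.

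We next remove the clocks. A \emph{schedule} is an arbitrary sequence of vertices, which are updated in that order. A \emph{round} is a stretch of the schedule in which every vertex appears at least once; its length is unrestricted. We also allow delays. Given an integer $B\ge0$, we say that the information is \emph{$B$-stale} if, in \eqref{eq:rule}, the vertex $v$ uses its own current opinion and, for each $w\neq v$, any one of the $B+1$ most recent opinions of $w$. These choices may change arbitrarily from one update to the next. The case $B=0$ is the usual dynamics. Let $\alpha=\min_vP_{vv}$, with the convention $\alpha^0=1$.

\begin{thm}\label{thm:schedule}
Let $P$ be reversible, and suppose that $B=0$ or $\alpha>0$. For every schedule with $B$-stale information, every $f_0\in[0,1]^V$ and every $0<\eps\le1/2$, after
\[
C\,(B+1)\,\alpha^{-B}\cdot\frac1\gamma\log\frac1{\pi_{\min}}\cdot\log\frac1\eps
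\]
rounds all the opinions lie in an interval of length $\eps$, and they remain in it.
\end{thm}

For example, on an expander every schedule reaches consensus in $O(\log n)$ rounds. Theorem~\ref{thm:schedule} also covers the classical partially asynchronous agreement algorithm with fixed reversible weights \cite[Chapter 7]{BT}. There, many agents may update simultaneously, using values of the others that are up to $D$ time steps old. Listing simultaneous updates in any order gives a schedule with $B=D+1$.

In Section~\ref{sec:tight} we show that the factors $(B+1)\alpha^{-B}$ and $\gamma^{-1}\log(1/\pi_{\min})$ are each attained, and that the latter cannot be replaced by $\tmix+\log n$. We also note that consensus can fail if both randomness and reversibility are dropped.

\subsection{Related work}
The closest work is \cite{EPP}. From it we take the representation of the opinions by random walks that share their clocks, and the observation that the difference between the step counts of two such walks is a martingale. Such walks also appear in the work of Billey, Burdzy, Pal and Sagan \cite{BBPS} on the meteor process. Banerjee and Burdzy \cite{BB} related the convergence of this process and of its dual to the spectral gap. The recent paper of Gan \cite{Gan} on $\ell^p$ versions of the dynamics records the logarithmic gap in the linear case, and obtains the sharp order on expanders. A second theme of \cite{EPP}, continued in \cite{EPP2}, is the speedup from i.i.d.\ initial opinions, which we do not consider.

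Convergence under arbitrary schedules with bounded delays is classical; see \cite{BT,BHOT}. The explicit rate of Nedi\'c and Ozdaglar \cite{NO} allows the weights to vary in time, but gives a convergence time exponential in $n$. Polynomial bounds without delays are in \cite{OT}, and fixed or random delays are treated in \cite{TR}. We know of no earlier bound that is polynomial in $n$ under adversarial delays. Amir, Nazarov and Peres \cite{ANP} bound the number of rounds of an arbitrary schedule for a different update rule, Lipschitz learning.

Coppersmith, Tetali and Winkler \cite{CTW} used hitting times to bound the meeting time of two walks moved by an adversary. The quadratic form in Section~\ref{sec:schedule} is related to their potential, and it is dual to the Dirichlet energy used in \cite{EPP}. Since the maximal hitting time is at least of order $n$, a further idea is needed to reach the spectral scale. We repeatedly halve an $\ell^2$ norm, in the spirit of \cite{GMT}, discarding a controlled amount of mass each time.

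\section{Walks Driven by the Same Clocks}\label{sec:walks}
We write $\pi(g)=\sum_v\pi(v)g(v)$. The Dobrushin coefficient of a stochastic matrix $A$ is
\[
\delta(A)=\max_{x,y}\|A(x,\cdot)-A(y,\cdot)\|_{\TV}=\max_{f\in[0,1]^V}\osc(Af).
\]
It is submultiplicative. Also $\|H_t(x,\cdot)-\pi\|_{\TV}\le\delta(H_t)$ and $\delta(H_{k\tmix})\le2^{-k}$; see \cite[Chapter 4]{LP}.

Let $E_v$ be the diagonal matrix whose only nonzero entry is a $1$ at $(v,v)$. An update at $v$ multiplies the profile by $U_v=I+E_vL$. If $v_1,\dots,v_k$ are the vertices that ring during $(s,t]$, in chronological order, set
\[
M_{s,t}=U_{v_1}\cdots U_{v_k}.
\]
Then $\EE M_{s,t}=H_{t-s}$, and matrices over disjoint time intervals are independent. The matrix taking $f_0$ to $f_t$ is the product in the opposite order, so it has the same law as $M_{0,t}$. Hence the left side of \eqref{eq:uniform} equals $\EE\,\delta(M_{0,t})$.

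Given a path $\omega=(\omega_0,\omega_1,\dots)$ in $V$, the \emph{walker following $\omega$} waits at $\omega_i$ until the next ring at that vertex and then steps to $\omega_{i+1}$. The step is counted even if $\omega_{i+1}=\omega_i$. We write $X_t$ for its position and $N(t)$ for its number of steps. For every fixed path, $N$ is a rate one Poisson process.

The \emph{walker from $x$} follows a trajectory of $P$ that starts at $x$ and is independent of the clocks. We write $\bP_x,\bE_x$ for probability and expectation given the clocks. Under $\bP_x$ the process $X$ is a Markov chain with transition matrices $M_{s,t}$.

\begin{lem}\label{lem:gap}
Let two walkers follow the same path, starting at the same time from indices $i$ and $i'$. For $t\ge1$, the expected time that they spend at different vertices during the next $t$ time units is at most $2|i-i'|\sqrt t$.
\end{lem}

\begin{proof}
Let $D_s$ be the difference of their indices, with $D_0=d\ge0$, and let $A_s$ be the time spent apart up to time $s$. When the walkers are at the same vertex they step together, so $D$ does not change. When they are apart, $D$ moves by $+1$ and by $-1$ at rate one each. Thus $D$ and $D^2-2A$ are martingales, and $D$ is absorbed at $0$.

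Let $b=\lceil\sqrt t\,\rceil$. If $d\ge b$, the bound follows from $A_t\le t$. Otherwise let $\sigma$ be the minimum of $t$ and the hitting time of $b$ by $D$. Then $\PP(D_\sigma=b)\le d/b$ and $2\EE A_\sigma\le\EE D_\sigma^2\le bd$. Therefore $\EE A_t\le bd/2+td/b\le2d\sqrt t$.
\end{proof}

The total variation distance between the conditional laws of two walkers, given the clocks, is nonincreasing in time. At each time it is at most the conditional probability that they are apart. Its expectation at the end of a time interval is therefore at most the expected fraction of the interval that they spend apart. We use this in both of the next lemmas.

\begin{lem}\label{lem:smooth}
For every $g:V\to\mathbb R$ and $t\ge1$, we have $\EE\,\pi(|LM_{0,t}g|)\le4t^{-1/2}\pi(|g|)$.
\end{lem}

\begin{proof}
Let $\omega$ be a trajectory from $x$. Given the clocks, the walkers following $\omega$ and $(\omega_1,\omega_2,\dots)$ have laws $M_{0,t}(x,\cdot)$ and $(PM_{0,t})(x,\cdot)$ at time $t$. By Lemma~\ref{lem:gap},
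\begin{equation}\label{eq:row}
\EE\sum_w|(LM_{0,t})(x,w)|\le4t^{-1/2}.
\end{equation}

Let $P^*$ be the adjoint of $P$ in $L^2(\pi)$, which is again stochastic, and let $L^*=P^*-I$. Since $LU_v=(I+LE_v)L$, the adjoint of $LU_{v_1}\cdots U_{v_k}$ is $L^*M'$, where $M'=(I+E_{v_k}L^*)\cdots(I+E_{v_1}L^*)$. Thus
\[
\pi(v)\,(LM_{0,t})(v,w)=\pi(w)\,(L^*M')(w,v).
\]
The matrix $M'$ has the law of $M_{0,t}$ for the network $P^*$. Take absolute values, multiply by $|g(w)|$, sum over $v$ and $w$, and apply \eqref{eq:row} to $P^*$.
\end{proof}

\begin{lem}\label{lem:pair}
For all $x,y\in V$ and $T,t\ge1$,
\[
\EE\,\|M_{0,2T+t}(x,\cdot)-M_{0,2T+t}(y,\cdot)\|_{\TV}\le\delta(H_T)+6/T+8\sqrt{T/t}.
\]
\end{lem}

\begin{proof}
Let $\omega$ be a trajectory from $x$ and let $\xi$ be an independent Poisson$(T)$ variable, so that $\omega_\xi$ has law $H_T(x,\cdot)$. Define $(\omega',\xi')$ in the same way from $y$. Couple the two pairs, independently of the clocks, so that with probability at least $1-\delta(H_T)$ we have $\omega_{\xi+l}=\omega'_{\xi'+l}$ for all $l\ge0$.

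Run the two walkers until time $2T$, and put $i=N(2T)-\xi$ and $i'=N'(2T)-\xi'$. Each of these has mean $T$ and variance $3T$. Hence both are nonnegative with probability at least $1-6/T$, and $\EE|i-i'|\le4\sqrt T$. If the coupling succeeds and $i,i'\ge0$, then from time $2T$ on the walkers follow a common path, from indices $i$ and $i'$. Now apply Lemma~\ref{lem:gap} on $[2T,2T+t]$.
\end{proof}

\section{Convergence Rate under Poisson Clocks}\label{sec:poisson}
In this section we prove the upper bounds in Theorem~\ref{thm:poisson}. Lemma~\ref{lem:pair} concerns a fixed pair of vertices, and a union bound would multiply the time by $\log n$. The difficulty is to rule out a few exceptional vertices, selected by the clocks, that retain an extreme opinion. Their absence cannot be deduced from concentration alone: on the directed cycle, every row of $M_{0,t}$ is a point mass.

We first describe the argument informally. Let $T$ be of order $\tmix+\log n$. The step count of a walker fluctuates by about $\sqrt T$, so we consider the stationary measure of the set of vertices that a trajectory visits in $\sqrt T$ steps. Suppose that this is about $1/K$. On one hand, two walkers then meet at most about a $1/K$ fraction of the time. This gives enough concentration to make the density of exceptional points in space-time much smaller than $1/K$. On the other hand, a walker started at an exceptional point stays among exceptional points, and its path alone forces their density to be of order $1/K$. So there are no exceptional points, whatever the value of $K$.

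\subsection{The parameter $K$}
Fix $p=10^{-3}$ and set
\[
R=\Big\lceil\sqrt{C_0(\tmix+\log n)}\,\Big\rceil,\qquad T=R^2,
\]
where $C_0$ is a large universal constant. It will be chosen last, and the other constants do not depend on it. Taking $C_0$ large makes $1/T$, $\delta(H_T)$ and $(\log n)/T$ as small as we wish. In particular, we assume that $\delta(H_T)\le p/10$.

Split the indices $0,\dots,3T-1$ into $3R$ consecutive \emph{blocks} of length $R$. For a path $\omega$ and $0\le l<3T$, define
\[
\kappa_l(\omega)=\frac1R\sum_{\text{blocks }b}\pi\big(\{\omega_i:\ i\in b,\ i\le l\}\big),\qquad \kappa(\omega)=\kappa_{3T-1}(\omega).
\]
Note that $\kappa_l$ is nondecreasing in $l$. Let $\bQ$ be the law of a trajectory of $P$ started from $\pi$. Let $1/K$ be the largest number $s$ with $\bQ(\kappa\ge s)\ge p$. As $\kappa$ takes finitely many values,
\begin{equation}\label{eq:quantile}
\bQ(\kappa\ge1/K)\ge p,\qquad \bQ(\kappa>1/K)<p.
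\end{equation}
Since $\kappa(\omega)\ge\pi(\omega_0)/R$ and $\bQ\big(\pi(\omega_0)\ge\frac1{2n}\big)\ge\frac12$, we have $K\le2nR$. Thus, for large $C_0$,
\begin{equation}\label{eq:logK}
256\log K\le T.
\end{equation}

To the walker from $x$, with trajectory $\omega$, we attach an independent Poisson$(T)$ variable $\xi$, and we write $\tw_l=\omega_{\xi+l}$. The law of $\tw$ is within $p/10$ of $\bQ$ in total variation.

\subsection{Exceptional vertices are rare}
We begin with a concentration estimate for slowly varying functions.

\begin{lem}\label{lem:conc}
There is a universal $K_0$ such that the following holds when $K\ge K_0$. If $\psi:V\to[0,1]$ satisfies $\|L\psi\|_\infty\le K^{1/4}/R$, then for every $x\in V$,
\[
\PP\big(M_{0,3T}\psi(x)>\pi(\psi)+6p\big)\le CK^{-2}.
\]
\end{lem}

\begin{proof}
Let $W=4R\sqrt{\log K}$. By \eqref{eq:logK}, $R\le W\le T/4$. Using an independent uniform variable, \emph{accept} the walker from $x$ with probability $\min\{1,\pi(\omega_\xi)/H_T(x,\omega_\xi)\}$. Then
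\begin{equation}\label{eq:accept}
\bP_x(\text{not accepted})\le p,\qquad \bP_x(\text{accepted},\ \tw\in\cdot\,)\le\bQ(\cdot).
\end{equation}
Call the walker \emph{alive} at time $u\in[2T,3T]$ if
\begin{itemize}
\item[(i)] $|\xi-T|\le W$, and $|N(s)-s|\le W$ for all $s\le u$;
\item[(ii)] it is accepted;
\item[(iii)] $\kappa_{N(u)-\xi}(\tw)\le1/K$.
\end{itemize}
Condition (i) implies $0\le N(u)-\xi<3T$. So being alive at time $u$ is determined by $\xi$, the uniform variable and the walk up to time $u$. A walker that is alive at $u$ was alive throughout $[2T,u]$.

By Bernstein's maximal inequality for the Poisson process,
\[
\PP\Big(\sup_{s\le3T}|N(s)-s|>W\Big)\le2e^{-W^2/(8T)}=2K^{-2}.
\]
By Markov's inequality, the conditional probability of this event given the clocks is at most $p$, outside an event of probability $CK^{-2}$. Also $\bP_x(|\xi-T|>W)\le T/W^2\le p$ when $K_0$ is large. Together with \eqref{eq:quantile} and \eqref{eq:accept}, this gives
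\begin{equation}\label{eq:dead}
\PP\big(\bP_x(\text{not alive at }3T)>4p\big)\le CK^{-2}.
\end{equation}

Let $\sigma$ be the infimum of the times in $[2T,3T]$ at which the walker is not alive, with $\sigma=3T$ if there are none. For $u\in(2T,3T]$ put
\[
a_u(v)=\bP_x(X_{u-}=v,\ \sigma\ge u).
\]
This is left-continuous in $u$ and depends only on the rings before $u$, so it is predictable. Let $\psi_u=H_{3T-u}\psi$, so that $\partial_u\psi_u=-L\psi_u$. When a walker at $v$ steps at time $u$, the conditional mean of the jump of $\psi_u(X_u)$ is $L\psi_u(v)$. Writing $\mathcal N_v$ for the clock at $v$, we obtain
\[
\bE_x\psi_\sigma(X_\sigma)-\bE_x\psi_{2T}(X_{2T})
=\sum_v\int_{(2T,3T]}a_u(v)\,L\psi_u(v)\,\big(d\mathcal N_v(u)-du\big)=:Z.
\]
Since $\psi_{2T}=H_T\psi\le\pi(\psi)+p$, it follows that
\begin{equation}\label{eq:decomp}
M_{0,3T}\psi(x)\le\bP_x(\text{not alive at }3T)+\pi(\psi)+p+Z.
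\end{equation}
The variable $Z$ is the final value of a martingale in the filtration of the clocks. As $\|L\psi_u\|_\infty\le\|L\psi\|_\infty$, its quadratic variation satisfies
\begin{equation}\label{eq:qv}
[Z]\le\frac{K^{1/2}}T\sum_{(v,u)}a_u(v)^2,
\end{equation}
where the sum runs over the rings $(v,u)$ with $u\in(2T,3T]$.

We bound this sum for every realization of the clocks. Take two walkers from $x$, with their auxiliary variables, that are independent given the clocks, and mark the second by primes. The sum is the conditional expectation of the number of rings $(v,u)$ with $X_{u-}=X'_{u-}=v$ and $\sigma,\sigma'\ge u$. At such a ring the second walker is accepted, and the indices $l=N(u-)-\xi$ and $l'=N'(u-)-\xi'$ satisfy
\[
0\le l,l'<3T,\qquad |l-l'|\le4W,\qquad \tw'_{l'}=\tw_l,\qquad \kappa_l(\tw)\le1/K.
\]
Different rings give different values of $l'$, because the second walker steps at each of them.

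For a block $b$ let $S_b=\{\tw_i: i\in b,\ \kappa_i(\tw)\le1/K\}$. By the definition of $\kappa_l$, we have $\sum_b\pi(S_b)\le R/K$. The number of rings in question is at most
\[
\sum_b\ \sum_{l'\ge0:\ \mathrm{dist}(l',b)\le4W}\mathbf 1\{\text{the second walker is accepted and }\tw'_{l'}\in S_b\}.
\]
This expression does not involve the clocks. Each inner sum has at most $9W$ terms. Given $\tw$, each term has mean at most $\pi(S_b)$, by \eqref{eq:accept}. Hence the sum in \eqref{eq:qv} is at most $9WR/K$, and for large $K_0$,
\[
[Z]\le36K^{-1/2}\sqrt{\log K}\le K^{-1/3}.
\]

The Burkholder--Davis--Gundy inequality for right-continuous martingales \cite{Kallenberg} gives $\EE Z^{12}\le C\,\EE\big([Z]^6\big)\le CK^{-2}$. Thus $\PP(Z>p)\le CK^{-2}$, and the lemma follows from \eqref{eq:dead} and \eqref{eq:decomp}.
\end{proof}

The next lemma removes the smoothness assumption, using the smoothing provided by the dynamics itself.

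\begin{lem}\label{lem:sparse}
There is a universal $\eps_0>0$ with the following property. For every $g:V\to[0,1]$ with $\pi(g)\le\eps_0$, there are a random number $\Theta\ge0$ and a random function $g':V\to[0,1]$, both determined by the rings in $(0,20T]$, such that
\[
M_{0,20T}\,g\le\Theta+g',\qquad \EE\Theta\le35p,\qquad \EE\,\pi(g')\le10^{-4}/K.
\]
\end{lem}

\begin{proof}
Let $K_1\ge K_0$ be a large universal constant and put $\eps_0=10^{-4}/K_1\le p$. If $K<K_1$, take $\Theta=0$ and $g'=M_{0,20T}g$, for which $\EE\,\pi(g')=\pi(g)$. Assume from now on that $K\ge K_1$.

Consider first a time interval of length $4T$ and any $g_0:V\to[0,1]$. Set
\[
h=M_{3T,4T}\,g_0,\qquad r=\lceil RK^{-1/4}\rceil,\qquad \psi=\frac1r\sum_{i=0}^{r-1}P^ih.
\]
Then $\pi(\psi)=\pi(h)$, and $L\psi=(P^rh-h)/r$, so $\|L\psi\|_\infty\le K^{1/4}/R$. Since $P$ is a contraction of $L^1(\pi)$, we have $\pi(|h-\psi|)\le(r-1)\,\pi(|Lh|)$. By Lemma~\ref{lem:smooth},
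\[
\EE\,\pi(|h-\psi|)\le4K^{-1/4}\pi(g_0).
\]
Let $\Theta_1=\pi(h)+6p$ and $g_1=(M_{0,4T}\,g_0-\Theta_1)_+$. Then
\[
g_1\le\mathbf 1\{M_{0,3T}\psi>\Theta_1\}+M_{0,3T}|h-\psi|.
\]
The matrix $M_{0,3T}$ is independent of $h$, and its mean preserves $\pi$. Applying Lemma~\ref{lem:conc} conditionally on $h$, we get
\[
M_{0,4T}\,g_0\le\Theta_1+g_1,\qquad \EE\Theta_1=\pi(g_0)+6p,\qquad \EE\,\pi(g_1)\le CK^{-2}+4K^{-1/4}\pi(g_0).
\]

Now divide $(0,20T]$ into five intervals of length $4T$. Apply this construction to each, from the last to the first, starting with $g_0=g$ and conditioning each time on the later rings. This gives $M_{0,20T}\,g\le\Theta_1+\dots+\Theta_5+g_5$. The numbers $e_j=\EE\,\pi(g_j)$ satisfy $e_j\le CK^{-2}+4K^{-1/4}e_{j-1}$. For large $K_1$, all of them are at most $p$, and $e_5\le CK^{-5/4}\le10^{-4}/K$. Finally, $\EE\Theta_j=e_{j-1}+6p\le7p$. Take $\Theta=\sum_j\Theta_j$ and $g'=g_5$.
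\end{proof}

\subsection{There are no exceptional vertices}

\begin{prop}\label{prop:max}
If $g:V\to[0,1]$ and $\pi(g)\le\eps_0$, then
\[
\PP\Big(\max_xM_{0,31T}\,g(x)\le1-p/20\Big)\ge1/2.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:sparse} on $(11T,31T]$ to obtain $\Theta$ and $g'$. For $0\le s\le10T$ put $F_s=M_{s,31T}\,g$ and $G_s=M_{s,11T}\,g'$, so that $F_s\le\Theta+G_s$. Cover $[0,10T]$ by the \emph{windows} $\mathcal I_k=[kR,(k+1)R]$, where $0\le k<10R$, and define
\[
\Xi=\sum_k\pi\Big(\Big\{v:\ \sup_{s\in\mathcal I_k}G_s(v)\ge1/4\Big\}\Big).
\]
Call a path $\omega$ \emph{fast} if, for some $l<3T$ and some $s\in[0,10T]$, the walker following $(\omega_l,\omega_{l+1},\dots)$ from time $s$ completes $R$ steps by time $s+R/2$. This notion depends on the clocks. We claim that, with probability at least $1/2$, the clocks satisfy all of the following:
\begin{itemize}
\item[(a)] $\Theta\le1/4$;
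\item[(b)] $\Xi<R/(3K)$;
\item[(c)] $\bQ(\omega\text{ is fast})\le p/10$;
\item[(d)] $\bP_x(N(10T)<5T)\le p/10$ for every $x\in V$.
\end{itemize}

By Markov's inequality, (a) fails with probability at most $0.14$.

For (b), note that $s\mapsto G_s(v)$ changes only at the rings $u$ of $v$, where $G_{u-}(v)=G_u(v)+LG_u(v)$. Thus
\[
\sup_{s\in\mathcal I_k}G_s(v)\le G_{(k+1)R}(v)+\int_{\mathcal I_k}|LG_u(v)|\,d\mathcal N_v(u).
\]
Since $G_u$ depends only on the rings after $u$, the integral has mean $\int_{\mathcal I_k}\EE|LG_u(v)|\,du$. For $u\le 10T$ we have $\EE\,\pi(G_u)=\EE\,\pi(g')$, and Lemma~\ref{lem:smooth} gives $\EE\,\pi(|LG_u|)\le4\,\EE\,\pi(g')/R$. So the $\pi$-average of the supremum has mean at most $5\,\EE\,\pi(g')$. Consequently $\EE\,\Xi\le200R\,\EE\,\pi(g')\le R/(50K)$, and (b) fails with probability at most $0.06$.

For (c), observe that starting earlier along a given path never delays any step. We may therefore replace $s$ by $\lfloor s\rfloor$, at the price of one extra unit of time. Hence each fixed path is fast with probability at most
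\[
3T(10T+1)\,\PP\big(\mathrm{Poisson}(R/2+1)\ge R\big),
\]
which tends to zero as $T\to\infty$. For large $C_0$, Markov's inequality shows that (c) fails with probability at most $0.1$.

Finally, $\PP(\mathrm{Poisson}(10T)<5T)\le e^{-T}$. So (d) fails with probability at most $10ne^{-T}/p\le0.1$. This proves the claim.

Fix clocks satisfying (a)--(d), and suppose that $F_0(x)>1-p/20$ for some $x$. Under $\bP_x$, the process $1-F_s(X_s)$ is a nonnegative martingale. By Doob's inequality, with probability at least $1-p/10$,
\begin{equation}\label{eq:stayhigh}
F_s(X_s)>1/2\qquad\text{for all }s\le10T.
\end{equation}
By \eqref{eq:quantile} and (c), with probability at least $8p/10$ the path $\tw$ satisfies $\kappa(\tw)\ge1/K$ and is not fast. By (d) and Chebyshev's inequality, $\xi\le2T$ and $N(10T)\ge5T$ with probability at least $1-2p/10$. All these events therefore occur together with probability at least $p/2$. Fix one such outcome.

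For $l<3T$, let $s_l\le10T$ be the time at which the walker reaches index $\xi+l$. By \eqref{eq:stayhigh} and (a), $G_{s_l}(\tw_l)\ge1/4$. So the vertex $\tw_l$ is counted in $\Xi$ for a window containing $s_l$. Since $\tw$ is not fast, any $R$ consecutive steps among these take more than $R/2$ time. The indices $l$ with $s_l$ in a given window thus differ by less than $2R$, and they meet at most three blocks. It follows that
\[
\Xi\ge\frac13\sum_b\pi(\{\tw_l:l\in b\})=\frac{R\,\kappa(\tw)}3\ge\frac R{3K},
\]
which contradicts (b).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:poisson}]
Let $t_1=31T$ and $t_2=t_1+(2+C_1)T$. Put
\[
\nu=\pi M_{t_1,t_2},\qquad g(w)=\min\big\{1,\ 2\|M_{t_1,t_2}(w,\cdot)-\nu\|_{\TV}\big\}.
\]
By Lemma~\ref{lem:pair} and convexity, $\EE\,\pi(g)\le2\big(\delta(H_T)+6/T+8C_1^{-1/2}\big)$. Choose the universal constants $C_0$ and $C_1$ so that this is at most $\eps_0/2$. Then $\pi(g)\le\eps_0$ with probability at least $1/2$. As $g$ is independent of $M_{0,t_1}$, Proposition~\ref{prop:max} shows that $\max M_{0,t_1}g\le1-p/20$ with probability at least $1/4$.

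On this event, consider any $f\in[0,1]^V$. Replacing $f$ by $1-f$ if necessary, assume that $\nu(f)\le1/2$. Then $M_{t_1,t_2}f\le(1+g)/2$, and so $0\le M_{0,t_2}f\le1-p/40$. We conclude that
\[
\EE\,\delta(M_{0,t_2})\le1-p/160.
\]
Since $t_2\le C(\tmix+\log n)$, submultiplicativity and independence give \eqref{eq:uniform}. The oscillation is nonincreasing, so $\PP(\tau_\eps>t)\le\min\{1,\eps^{-1}\EE\,\osc(f_t)\}$. Integrating over $t$ gives the bound on $\EE[\tau_\eps]$.
\end{proof}

\section{Convergence Rate under Arbitrary Schedules}\label{sec:schedule}
In this section we prove Theorem~\ref{thm:schedule}. The argument is deterministic and does not use the preceding two sections.

We regard each update of $v$ as creating a \emph{record} $z$ of $v$, with a value $F(z)$. Each vertex $v$ starts with $B+1$ records of value $f_0(v)$. At any moment, the $B+1$ newest records of each vertex are \emph{available}. A new record $z$ of $v$ has a parent $z_w$ among the available records of each $w$, where $z_v$ is the newest record of $v$, and
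\begin{equation}\label{eq:record}
F(z)=\sum_wP_{vw}F(z_w).
\end{equation}
The \emph{range} is the smallest interval containing the values of all available records. It can only shrink. An \emph{epoch} consists of $B+1$ consecutive rounds, so every record available at the end of an epoch was created during that epoch. Let
\[
q=\lceil4/\gamma\rceil,\qquad J=\lceil\log_2(4/\pi_{\min})\rceil.
\]
Since $\gamma\le2$ and $\pi_{\min}\le1/2$, Theorem~\ref{thm:schedule} follows by iterating the next proposition.

\begin{prop}\label{prop:epochs}
During any $qJ+2$ consecutive epochs, the length of the range is multiplied by at most $1-\alpha^B/60$.
\end{prop}

If this fails, the high and the low opinions can be traced back in time along two flows of mass that never share a vertex. We will show that such flows must spread out, so much that their $\ell^2$ norms become incompatible with their masses.

\subsection{Two separated flows}
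Normalize the range at the start of these epochs to be $[0,1]$, and let $\beta=\alpha^B/3$. Call a record \emph{high} if its value is at least $1-\beta$, and \emph{low} if its value is at most $\beta$. From the end of the first epoch on,
\begin{equation}\label{eq:separation}
\text{no vertex has both a high and a low available record.}
\end{equation}
Indeed, let $z,z'$ be available records of the same vertex, with $z$ the newer one. Applying \eqref{eq:record} at most $B$ times gives $F(z)\ge\alpha^BF(z')$ and $1-F(z)\ge\alpha^B(1-F(z'))$. Since $\alpha^B(1-\beta)>\beta$, this proves \eqref{eq:separation}.

Suppose that Proposition~\ref{prop:epochs} fails. Then at the end there are available records $x,y$ with $F(x)>1-\beta/20$ and $F(y)<\beta/20$. We now undo the last $qJ+1$ epochs, one update at a time. \emph{Time $t$} will mean the moment at which $t$ epochs have been undone. When a record $z$ of $v$ is undone, a walker on $z$ moves to $z_w$ with probability $P_{vw}$. A walker is always on an available record, and by \eqref{eq:record} the value of its record is a martingale.

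Start one walker at $x$ and kill it when it reaches a record that is not high. Start another at $y$ and kill it when it reaches a record that is not low. Let $a_t$ and $b_t$ be their subprobability laws at time $t$, and write $|\cdot|$ for total mass. The loss $\ell_t=2-|a_t|-|b_t|$ is nondecreasing. By Doob's inequality, each walker is killed with probability at most $1/20$, so
\begin{equation}\label{eq:loss}
0=\ell_0\le\ell_t\le1/10\qquad\text{for }0\le t\le qJ+1.
\end{equation}
For a measure $a$ on records, let $a(v)$ be its mass on the records of $v$, and put $\|a\|^2=\sum_va(v)^2/\pi(v)$. By Cauchy--Schwarz, $|a|\le\|a\|$.

\subsection{Halving the norm}
For $u:V\to\mathbb R$ with $\sum_vu(v)=0$, let $\rho=u/\pi$ and define
\[
\cH(u)=\big\langle\rho,(I-P)^{-1}\rho\big\rangle_\pi,
\]
where the inverse is taken on functions of $\pi$-mean zero. Then
\begin{equation}\label{eq:Hbound}
0\le\cH(u)\le\gamma^{-1}\sum_vu(v)^2/\pi(v).
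\end{equation}
Suppose that we move an amount $0\le\theta\le|u(v)|$ out of $v$ according to $P$. That is, we let $u'=u\pm\theta L(v,\cdot)$, where the sign is that of $u(v)$. By reversibility, $u'/\pi=\rho\mp\theta\,\pi(v)^{-1}(I-P)\mathbf 1_v$. Expanding the quadratic form gives
\begin{equation}\label{eq:drop}
\cH(u)-\cH(u')=\frac{2\theta|u(v)|-\theta^2(1-P_{vv})}{\pi(v)}\ge\frac{\theta\,|u(v)|}{\pi(v)}.
\end{equation}

\begin{lem}\label{lem:halve}
Let $s\le q(J-1)$. Suppose that $a\le a_s$ and $b\le b_s$ are measures with $|a|=|b|=\mu$ and $\|a\|^2+\|b\|^2\le A$. Then there are $t\in\{s+1,\dots,s+q\}$ and measures $a'\le a_t$ and $b'\le b_t$ such that
\[
|a'|=|b'|\ge\mu-2(\ell_{t+1}-\ell_s),\qquad \|a'\|^2+\|b'\|^2\le A/2.
\]
\end{lem}

\begin{proof}
Color $a$ red and $b$ blue. From time $s$ on, let both masses evolve by the rule of the walkers, without killing. Instead, after undoing each update, do the following at every vertex that carries both colors: delete equal amounts of red and blue until one color is exhausted. Within a color, the deletion is proportional over all the mass at that vertex. Each vertex then carries a single color, as it does at time $s$ by \eqref{eq:separation}.

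Call red mass \emph{spoiled} once it has visited a record that is not high, and blue mass spoiled once it has visited a record that is not low. The unspoiled red and blue masses are always dominated by the laws of the two killed walkers. So the total mass that becomes spoiled by time $t$ is at most $\ell_t-\ell_s$. By \eqref{eq:separation}, whenever the colors meet at a vertex, all the mass of one color at that vertex is spoiled. Every deletion is thus charged to an equal amount of spoiled mass, which is then gone. It follows that at most $\ell_t-\ell_s$ of each color is deleted by time $t$.

Let $u(v)$ be the red mass minus the blue mass at $v$. Its sum is zero, and deletions do not change it. Since each vertex carries one color, undoing an update is a move of the kind in \eqref{eq:drop}. Thus $\cH(u)$ is nonincreasing, and by \eqref{eq:Hbound} it starts at no more than $A/\gamma$. We can therefore choose $t\in\{s+1,\dots,s+q\}$ such that $\cH(u)$ drops by at most $A/(\gamma q)\le A/4$ between times $t$ and $t+1$.

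Every record available at time $t$ is undone by time $t+1$. Hence all the mass present at time $t$ is either moved during this epoch or deleted before it moves. Let $Y(v)$ be the amount of the mass at $v$ at time $t$ that is moved. Say that it makes its first move in successive portions $\theta_1,\dots,\theta_k$, whose sum is $Y(v)$. Just before the $i$th portion moves, it and all the later portions are still at $v$, so $|u(v)|\ge\theta_i+\dots+\theta_k$. By \eqref{eq:drop}, undoing the updates of $v$ decreases $\cH(u)$ by at least
\[
\frac1{\pi(v)}\sum_{i=1}^k\theta_i(\theta_i+\dots+\theta_k)\ge\frac{Y(v)^2}{2\pi(v)}.
\]
Summing over $v$, we get $\sum_vY(v)^2/\pi(v)\le A/2$.

Let $a'$ and $b'$ be the red and the blue mass that, at time $t$, is unspoiled and will be moved rather than deleted. Then $a'\le a_t$, $b'\le b_t$ and $a'(v)+b'(v)\le Y(v)$, which gives the norm bound. Each color loses at most $\ell_{t+1}-\ell_s$ to deletion and at most the same amount to spoiling. Scaling down the larger of $a'$ and $b'$ makes their masses equal.
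\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:epochs}]
Start from the point masses $a_0,b_0$, with $\mu=1$ and $A=2/\pi_{\min}$, and apply Lemma~\ref{lem:halve} $J$ times. We obtain times $0=t_0<t_1<\dots<t_J\le qJ$ and two measures $a,b$ of equal mass $\mu$ that satisfy
\[
2\mu^2\le\|a\|^2+\|b\|^2\le2^{1-J}/\pi_{\min}\le1/2.
\]
So $\mu\le1/2$. On the other hand, each epoch lies in at most two of the intervals $[t_{j-1},t_j+1]$. By \eqref{eq:loss},
\[
\mu\ge1-2\sum_{j=1}^J(\ell_{t_j+1}-\ell_{t_{j-1}})\ge1-4\ell_{qJ+1}\ge3/5,
\]
a contradiction.
\end{proof}

\section{Tightness of the Bounds}\label{sec:tight}

\subsection{Poisson clocks}
Since $\tau_\eps\ge\tau_{1/2}$ for $\eps\le1/2$, the following claim completes the proof of Theorem~\ref{thm:poisson}.

\begin{claim}
The quantity $\mathcal T=\sup_{f_0\in[0,1]^V}\EE[\tau_{1/2}]$ satisfies $\mathcal T\ge\tmix/20$ and $\mathcal T\ge c\log n$.
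\end{claim}

\begin{proof}
For $t=4\mathcal T$ and any $f_0\in[0,1]^V$, convexity and Markov's inequality give
\[
\osc(H_tf_0)\le\EE\,\osc(f_t)\le\tfrac12+\PP(\tau_{1/2}>t)\le\tfrac34.
\]
Hence $\delta(H_{20\mathcal T})\le(3/4)^5<1/4$, which is the first bound.

For the second, split $V$ into two sets of size at least $n/3$, with initial opinions $0$ on one and $1$ on the other. With probability at least $(1-e^{-1/3})^2$, each set contains a vertex whose clock has not rung by time $\log n$. In that case $\tau_{1/2}>\log n$.
\end{proof}

\subsection{Arbitrary schedules}
Reversibility cannot be removed from Theorem~\ref{thm:schedule}. On the directed cycle $P_{i,i+1}=1$ with $n\ge3$, the round $1,2,\dots,n$ takes the profile $(x_1,\dots,x_n)$ to $(x_2,\dots,x_n,x_2)$. Repeating this round rotates the values $x_2,\dots,x_n$ forever.

The factor $\gamma^{-1}\log(1/\pi_{\min})$ is attained on bipartite expanders of bounded degree, where it has order $\log n$. If the two sides are updated alternately, then information travels at most two edges per round, while the diameter is at least $c\log n$.

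The dependence on the delay is already sharp for two agents.

\begin{claim}
Let $n=2$, $P_{11}=P_{22}=\alpha\in(0,1/2]$ and $B\ge2$. There is a schedule with $B$-stale information under which, starting from the opinions $0$ and $1$, the range needs at least $cB\alpha^{-B}$ rounds to shrink to length $1/2$.
\end{claim}

\begin{proof}
In one phase, the agents update alternately, $B$ times each. Each always reads the opinion that the other held at the start of the phase. A phase consists of $B$ rounds and multiplies the difference of the opinions by $-(1-2\alpha^B)$.
\end{proof}

Our last example shows that the bound of Theorem~\ref{thm:poisson} does not extend to arbitrary schedules, even for reversible networks without delays.

\begin{claim}
For every $k\ge3$ there are a reversible network on $k+1$ vertices with $\tmix\le C$, initial opinions in $[0,1]$, and a schedule with $B=0$, such that the oscillation exceeds $1/2$ after $\lfloor(k-1)/2\rfloor$ rounds.
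\end{claim}

\begin{proof}
Take a star with center $0$ and leaves $1,\dots,k$. Let $P_{i0}=1$ and let $P_{0i}$ be proportional to $\eta^i$, where $\eta=1/(8k)$. The chain alternates between the center and an independently chosen leaf, so $\tmix\le C$. Give leaf $i$ the opinion $i\bmod2$, and give the center the opinion $0$.

Phase $j$, for $1\le j\le k-1$, begins by updating the center and the leaves $1,\dots,j-1$ cyclically. The opinion of the center then converges to the weighted average of the leaves $i\ge j$, which is within $\eta$ of the opinion of leaf $j$. After at least one full cycle, stop when the center is within $2\eta$ of the opinion of leaf $j$. Then update the leaves $i\ge j$ that have the same parity as $j$.

By induction, after phase $j$ each leaf $i\ge j$ has an opinion within $2\eta j$ of $i\bmod2$. So after phase $k-1$, the opinions of the leaves $k-1$ and $k$ differ by more than $1/2$. Any two consecutive phases form a round.
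\end{proof}

\end{document}
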